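\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\al}{{\alpha}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\si}{{\sigma}}
\newcommand{\lm}{{\lambda}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\as}[1]{\left\langle #1\right\rangle}

\begin{document}
\title[Isoperimetry and the scrambling time]
{Isoperimetry and the scrambling time of two-body Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We determine, up to a factor of order $(\log n)^{2}$, the least time in which two-body interactions of prescribed strengths can entangle $n$ qubits across every cut, whatever the initial state. For every weighted interaction graph, this time is the inverse of an isoperimetric constant defined by intrinsic edge lengths. No assumption on the degrees or the weights is needed.
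\end{abstract}
\maketitle

\section{Introduction}

In 2008 Sekino and Susskind \cite{SS}, building on \cite{Pa,HP}, defined the scrambling time of a quantum system as the time after which every subsystem of at most half the size is almost maximally entangled with the rest. For qubits that interact along the edges of a graph, one would like to read off the best possible scrambling time from the graph. The small incremental entangling theorem \cite{Br,VMV} bounds it from below by the inverse of the classical isoperimetric constant, see \cite{EZ,BCGS}. This bound is poor when the degrees are large. On the star with $n$ vertices it gives only a constant, whereas a circuit of two-qubit gates needs depth of order $n$. In response to a question of \cite{BCGS}, Devulapalli, Yin, Guo, Schoute, Childs, Gorshkov and Lucas \cite{DY} proved a bound for vertex bottlenecks, under a regularity condition on the time dependence, which gives $n^{1/2-\delta}$ on the star. They found a matching protocol for free particles, but not for qubits. To our knowledge, it has remained open which quantity governs the scrambling time of Hamiltonians on a general graph.

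We answer this question up to logarithmic factors. The quantity is an isoperimetric constant in which the boundary of a set is measured with intrinsic lengths, as in the work of Bauer, Keller and Wojciechowski \cite{BKW} on graph Laplacians. The lower bound holds because the entropy currents through the edges of a cut form an intrinsic length. For the upper bound, which is the main part of the paper, we turn any intrinsic length into a random Ising Hamiltonian. The length of an edge becomes the time for which its interaction is kept coherent. One such protocol serves all cuts and all initial states.

Much more is known for circuits. Upper bounds on complete graphs and lattices are found in \cite{BF,HM}, and lower bounds by bottlenecks in \cite{HK}, see also \cite{BGL}. Recently, Shou and Vikram \cite{SV} related the depth at which random circuits on graphs produce volume-law entanglement to the classical isoperimetric constant, and they obtained near-maximal entanglement for qudit circuits. If ancillas, measurements and feedback are free, then the classical constant is sharp up to a logarithm \cite{EZ}. As for Hamiltonians, Brownian and Ising models of scrambling are studied in \cite{LS,BB}. Yin \cite{Yi} showed that all-to-all Hamiltonians can simulate circuits with a speed-up of order $\sqrt n$ at a constant space overhead.

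Section~\ref{setup} contains the definitions. The main theorems are stated and proven in Section~\ref{main}. Section~\ref{reference} draws consequences for routing and for the scrambling of operators. In Section~\ref{examples} we compute the scrambling time for stars, complete graphs and power-law interactions.

\section{The set up}\label{setup}

\subsection{Graphs}
Let $X$ be a set with $n\ge16$ elements. Let $E$ be the edge set of a connected simple graph on $X$ and let $b:E\to(0,\infty)$. For $W\subseteq X$ we denote by $\#W$ the cardinality of $W$ and by $\partial W$ the set of edges with exactly one end in $W$. We put
$$\nu(W)=\min\{\#W,\,n-\#W\}.$$
The letters $c,C$ stand for positive universal constants, and $\log$ is the natural logarithm.

\subsection{Intrinsic lengths and the isoperimetric constant}
A function $d:E\to[0,\infty)$ is an \emph{intrinsic length} if
$$\sum_{e\ni x}b(e)d(e)^{2}\le1\quad\mbox{for all }x\in X.$$
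This is the condition that defines intrinsic metrics \cite{FLW}, but we do not ask for the triangle inequality. Following \cite{BKW}, we set
$$|\partial W|_{d}=\sum_{e\in\partial W}b(e)d(e),\qquad
\al_{d}=\min_{0<\#W\le n/2}\frac{|\partial W|_{d}}{\#W}.$$
The intrinsic lengths form a compact convex set. Maximizing over it, we define
$$|\partial W|=\max_{d}|\partial W|_{d},\qquad
\al=\min_{0<\#W\le n/2}\frac{|\partial W|}{\#W}.$$
If $Y\subseteq X$ meets every edge of $\partial W$, then the Cauchy--Schwarz inequality gives
\begin{align}\label{e:cover}
|\partial W|\le\sum_{x\in Y}\Big(\sum_{e\in\partial W,\ e\ni x}b(e)\Big)^{1/2}.
\end{align}
Thus $k$ edges of weight one at a common vertex count as $\sqrt k$ and not as $k$. We always have $|\partial W|\le\sum_{e\in\partial W}b(e)^{1/2}$, and this sum is the boundary measure used in \cite{EZ,BCGS}.

\subsection{Hamiltonians}
Every vertex carries one qubit, and there are no ancillas. A piecewise continuous Hamiltonian is \emph{admissible} if it has the form
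$$H(t)=\sum_{e\in E}h_{e}(t)+\sum_{x\in X}h_{x}(t),\qquad\|h_{e}(t)\|^{2}\le b(e),$$
where the selfadjoint operators $h_{e}$ and $h_{x}$ act on the qubits in $e$ and at $x$, respectively. So $b$ is the \emph{square} of the coupling strength, and the one-body terms are not restricted. A \emph{protocol} of duration $T$ is a random admissible Hamiltonian on $[0,T]$. We write $U$ for the unitary that it generates.

States are density matrices. We sometimes adjoin a finite-dimensional reference system $R$ on which $H$ does not act. The marginal of a state $\rho$ on $W$ and $R$ is $\rho_{WR}$, and its entropy is $S_{WR}(\rho)=-\tr\rho_{WR}\log_{2}\rho_{WR}$.

The \emph{scrambling time} $T_{*}$ is the infimum of the durations of all protocols which satisfy
\begin{align}\label{e:def}
\E\,S_{W}(U\rho U^{*})\ge\tfrac12\#W
\end{align}
for every state $\rho$ of $X$ and every $W$ with $\#W\le n/2$.

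\section{Scrambling inequalities}\label{main}

\subsection{Main results}

\begin{thm}\label{t:main}
$$\frac{1}{10\,\al}\le T_{*}\le\frac{C(\log n)^{2}}{\al}.$$
\end{thm}

One more logarithm brings the entropy within three bits of its maximum. Hence, \eqref{e:def} and the stronger notion of \cite{SS} lead to the same time scale.

\begin{thm}\label{t:page}
For $0<\eta<1$ there is a protocol of duration at most $C(\log n)^{2}\log(n/\eta)/\al$ such that, for all states $\rho$ and all $W\subseteq X$,
$$\E\tr(U\rho U^{*})_{W}^{2}\le(1+\eta)\big(2^{-\#W}+3\cdot2^{-n/2}+2^{-(n-\#W)}\big).$$
In particular, if $\eta\le1/2$ and $\#W\le n/2$, then $\E\,S_{W}(U\rho U^{*})\ge\#W-3$.
\end{thm}

The lower bound in Theorem~\ref{t:main} comes from a speed limit that holds for each cut.

\begin{thm}\label{t:speed}
Let $U$ be generated in time $T$ by a fixed admissible Hamiltonian. Let $\rho$ be a random state of $X$ and $R$ with $\E\rho_{X}=2^{-n}I$. Then, for all $W\subseteq X$,
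$$\big|\E\,S_{WR}(U\rho U^{*})-\E\,S_{WR}(\rho)\big|\le5\,T\,|\partial W|.$$
\end{thm}

The upper bounds come from a construction that works for each intrinsic length. For $1/2\le r\le1$ let
$$F_{r}(s)=r^{s}+3r^{n/2}+r^{n-s}.$$
Let $K(d)$ be the smaller of $\log n$ and the number of distinct positive values of $d$.

\begin{thm}\label{t:protocol}
Let $d$ be an intrinsic length with $\al_{d}>0$, let $0<\lm\le1/2$ and let $r=e^{\lm}/2$. There is a protocol of duration at most $CK(d)\log(1/\lm)/\al_{d}$ such that
$$\E\tr(U\rho U^{*})_{WR}^{2}\le F_{r}(\#W)\,\max_{A\subseteq X}\E\tr\rho_{AR}^{2}$$
for all $W\subseteq X$ and all random states $\rho$ of $X$ and $R$ that are independent of the protocol.
\end{thm}

\begin{Remark}
The protocols are piecewise constant, have no one-body terms, and depend neither on $\rho$ nor on $W$. The estimates are in expectation for each pair $(\rho,W)$. We do not claim that one realization is good for all pairs, and we do not know whether the logarithms in Theorem~\ref{t:main} can be removed.
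\end{Remark}

\subsection{Entropy currents}

Let $\rho$ be a state of a system $B$ and one further qubit. Summing the conjugates of $\rho$ by the identity and by the three Pauli matrices of that qubit gives $2\rho_{B}\otimes I$. Therefore,
\begin{align}\label{e:dom}
\rho\le2\,\rho_{B}\otimes I.
\end{align}
The next lemma bounds the conditional entropy variance. Such bounds are known, see \cite{DF}. The short proof below uses the distribution from \cite{NS}.

\begin{lemma}\label{l:variance}
If $\rho$ is invertible and $\omega=\rho_{B}\otimes I$, then $\tr\rho(\log\rho-\log\omega)^{2}\le2$.
\end{lemma}
\begin{proof}
Let $(u_{i})$ and $(v_{j})$ be orthonormal eigenbases of $\rho$ and $\omega$ with eigenvalues $p_{i}$ and $q_{j}$. Give the pair $(i,j)$ the probability $p_{i}|\as{u_{i},v_{j}}|^{2}$ and put $\xi=p_{i}/q_{j}$. The trace in question equals $\E(\log\xi)^{2}$. We have $\E\xi^{-1}=\tr\omega=2$. By \eqref{e:dom} we have $\omega^{-1}\le2\rho^{-1}$, so $\E\xi=\tr\rho\,\omega^{-1}\rho\le2$. Now use $(\log\xi)^{2}\le\xi+\xi^{-1}-2$.
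\end{proof}

Entropy rates are estimated by the Cauchy--Schwarz inequality in \cite{Br,GP}. We use Bessel's inequality at each vertex instead.

\begin{lemma}\label{l:current}
Let $\rho(t)$ be a random state of $X$ and $R$ that evolves under a fixed admissible Hamiltonian. Assume that $\E\rho_{X}(0)=2^{-n}I$ and that $\rho(0)$ is bounded below by a fixed positive multiple of $I$. Then, wherever $H$ is continuous,
$$\Big|\frac{d}{dt}\E\,S_{WR}(\rho(t))\Big|\le\frac{\sqrt8}{\log2}\,|\partial W|.$$
\end{lemma}
\begin{proof}
Fix $t$ and note that $\E\rho_{X}(t)=2^{-n}I$. For $A\subseteq X$ let $L_{A}=\log\rho_{AR}$, extended by the identity. Then
\begin{align}\label{e:zero}
\tr\rho[L_{A},h]=0\quad\mbox{if $h$ acts only on $A$ or only on $X\setminus A$},
\end{align}
since $L_{A}$ commutes with $\rho_{AR}$ in the first case and with $h$ in the second. Expand $h_{e}$ in products of Pauli matrices and let $g_{e}$ be the sum of the terms that are nontrivial at both ends of $e$. By \eqref{e:zero},
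$$(\log2)\,\frac{d}{dt}\E\,S_{WR}(\rho)=i\,\E\tr\rho[L_{W},H]=\sum_{e\in\partial W}\gamma(e),$$
where $\gamma(e)=i\,\E\tr\rho[L_{W},g_{e}]$.

Consider the scalar product $\as{M,N}=\E\tr\rho M^{*}N$ on operators. As $\as{g_{e},g_{e'}}=2^{-n}\tr g_{e}g_{e'}$, with the trace taken over $X$, the $g_{e}$ are pairwise orthogonal and $\as{g_{e},g_{e}}\le b(e)$. For $x\in X$ let $M_{x}=L_{W}-L_{W\triangle\{x\}}$. Lemma~\ref{l:variance} gives $\as{M_{x},M_{x}}\le2$. If $x\in e\in\partial W$, then $e\notin\partial(W\triangle\{x\})$. So, by \eqref{e:zero}, we may replace $L_{W}$ by $M_{x}$ in the definition of $\gamma(e)$, and we get $|\gamma(e)|\le2|\as{M_{x},g_{e}}|$. Bessel's inequality yields
$$\sum_{e\in\partial W,\ e\ni x}\frac{\gamma(e)^{2}}{b(e)}\le8\quad\mbox{for all }x\in X.$$
Hence, $d=|\gamma|/(\sqrt8\,b)$ on $\partial W$, extended by zero, is an intrinsic length, and $\sum_{e\in\partial W}|\gamma(e)|=\sqrt8\,|\partial W|_{d}\le\sqrt8\,|\partial W|$.
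\end{proof}

\subsection{One length for all cuts}

In the definition of $\al$ the length may depend on the cut. To remove this dependence we use the following form of the theorem of Arora, Rao and Vazirani \cite{ARV}, see also \cite{NRS}. \emph{If a pseudo metric $\delta$ on $n$ points embeds isometrically into $\ell^{1}$, then there is a real function $f$ with $|f(x)-f(y)|\le\delta(x,y)$ for all $x,y$ and}
\begin{align}\label{e:arv}
\sum_{x,y}|f(x)-f(y)|\ge\frac{c}{\sqrt{\log n}}\sum_{x,y}\delta(x,y).
\end{align}

\begin{lemma}\label{l:common}
There is an intrinsic length $d$ with $\al_{d}\ge c\,\al/\log n$.
\end{lemma}
\begin{proof}
Let $b'=\min\{b,(\al n)^{2}\}$. The inequality $|\partial W|\ge\al\nu(W)$ remains true for $b'$, since a single modified edge in $\partial W$ already gives boundary measure $\al n$. If $d'$ is intrinsic for $b'$, then $d'b'/b$ is intrinsic for $b$ and gives the same boundary measures. So we may assume $b\le(\al n)^{2}$.

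Let $\beta=\max_{d}\al_{d}$. By the minimax theorem, there is a probability distribution $\pi$ on the sets $W$ with $0<\#W\le n/2$ such that
$$\delta(x,y)=\sum_{W}\frac{\pi(W)}{\#W}|1_{W}(x)-1_{W}(y)|$$
satisfies $\sum_{e}b(e)d(e)\delta(e)\le\beta$ for all intrinsic $d$. Moreover,
$$\sum_{x,y}\delta(x,y)=2\sum_{W}\pi(W)(n-\#W)\ge n.$$
Take $f$ as in \eqref{e:arv} and subtract a median. Then $m=\sum_{x}|f(x)|$ is at least $c/(2\sqrt{\log n})$.

Let $W_{t}=\{f>t\}$ for $t>0$ and $W_{t}=\{f<t\}$ for $t<0$. Then $\#W_{t}\le n/2$ and $\int\#W_{t}\,dt=m$. Choose intrinsic lengths $d_{t}$, depending only on $W_{t}$, with $|\partial W_{t}|_{d_{t}}=|\partial W_{t}|$. For $e=\{x,y\}$ let $I_{e}\subseteq[-m,m]$ be the interval between $f(x)$ and $f(y)$. By Fubini's theorem,
$$\al m\le\int|\partial W_{t}|\,dt=\sum_{e}b(e)\int_{I_{e}}d_{t}(e)\,dt.$$
As $bd_{t}\le\sqrt b\le\al n$, the edges with $|I_{e}|\le m/n^{3}$ contribute at most $\al m/2$. Put $\bar d(e)=0$ for these edges, and let $\bar d(e)$ be the mean of $d_{t}(e)$ over $I_{e}$ for all others. By Jensen's inequality, for every $x$,
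$$\sum_{e\ni x}b(e)\bar d(e)^{2}\le\int_{-m}^{m}\frac{\sum_{e\ni x}b(e)d_{t}(e)^{2}}{\max\{|t-f(x)|,\,m/n^{3}\}}\,dt\le2+2\log(2n^{3})=:\ell.$$
Thus $\bar d/\sqrt\ell$ is intrinsic. Since $|I_{e}|\le\delta(e)$, we obtain
$$\frac{\al m}{2}\le\sum_{e}b(e)\bar d(e)|I_{e}|\le\beta\sqrt\ell,$$
and the claim follows.
\end{proof}

\subsection{The protocol}\label{s:protocol}

Fix an intrinsic length $d$ with $a=\al_{d}>0$ and let $\eps=10^{-4}$. Let $J$ be the least integer with $2^{J}\ge2n^{2}$ and put
$$\tau_{j}=2^{1-j}/a,\qquad j=0,\dots,J.$$
We discard all edges with $d(e)=0$ or $d(e)>\tau_{0}$. Until the end of Subsection~\ref{s:purity}, only the remaining edges are considered. The \emph{level} $j(e)$ of an edge is the largest $j\le J$ with $\tau_{j}\ge d(e)$. Set
$$w(e)=\min\{b(e)d(e),\,an\},\qquad p(e)=\frac{\eps}{3}\,w(e)\,\tau_{j(e)}.$$

\begin{lemma}\label{l:p}
For all edges $e$, vertices $x$ and sets $A\subseteq X$,
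\begin{itemize}
\item[(a)] $p(e)\le b(e)\tau_{j(e)}^{2}$,
\item[(b)] $\sum_{e\ni x}p(e)\le\eps$,
\item[(c)] $\sum_{e\in\partial A}2^{j(e)}p(e)\ge\eps\,\nu(A)/3$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from $w\le bd$ and $d(e)\le\tau_{j(e)}$. For (b), note that $\tau_{j(e)}\le2d(e)+\tau_{J}$ and $\tau_{J}\le1/(an^{2})$, so that $\sum_{e\ni x}w(e)\tau_{j(e)}\le3$. For (c), the sum of $bd$ over the discarded edges at any vertex is at most $1/\tau_{0}=a/2$, because $d$ is intrinsic. Hence, the sum of $bd$ over the remaining edges of $\partial A$ is at least $a\nu(A)/2$. The same bound holds for $w$, since one truncated edge contributes $an$. Finally, $2^{j(e)}p(e)=2\eps w(e)/(3a)$.
\end{proof}

Define $\theta(e)\in[0,\pi/4]$ by $\sin^{2}2\theta(e)=p(e)$. A \emph{layer} of level $j$ is the following random evolution. Choose one of the three Pauli matrices $\si_{x}$ for each vertex and a sign $s_{e}$ for each edge, all uniformly and independently. Then apply
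$$H=\frac{1}{\tau_{j}}\sum_{e=\{x,y\},\ j(e)=j}s_{e}\,\theta(e)\,\si_{x}\si_{y}$$
for time $\tau_{j}$. Since $\theta(e)^{2}\le p(e)$, this Hamiltonian is admissible by (a).

A \emph{period} consists of the rounds $i=1,\dots,2^{J}$. In round $i$ we run, in a fixed order, one layer of each level $j$ for which $2^{J-j}$ divides $i$. Levels without edges are skipped, and all layers are independent. Level $j$ is run $2^{j}$ times, which takes time $2/a$ in total. So a period has duration at most $CK(d)/a$. The protocol is a sequence of independent periods.

\subsection{Purity estimates}\label{s:purity}

For a random state $\rho$ of $X$ and $R$ let $P(A)=\E\tr\rho_{AR}^{2}$. Then
\begin{align}\label{e:lip}
\tfrac12P(A)\le P(A\cup\{x\})\le2P(A).
\end{align}
The first inequality follows by expanding in the Pauli matrices at $x$, and the second from \eqref{e:dom}. Let $\Phi_{x}$ and $\Phi_{R}$ be the operators that exchange the two copies of $x$ and of $R$, and let $\Phi_{A}=\Phi_{R}\prod_{x\in A}\Phi_{x}$. Then $P(A)=\E\tr(\rho\otimes\rho)\Phi_{A}$.

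As in \cite{LS,NVH}, we follow the set $A$ backwards in time. Consider a layer of level $j$ and a set $A$. We \emph{list} the edges of level $j$ in $\partial A$, in a fixed order, and declare them \emph{open} independently with probabilities $p(e)$. A \emph{cluster} is the vertex set of a connected component of open edges with at least two vertices. We go through the clusters in the order of their first open edges. For each cluster $B$ we make a \emph{move}, which changes the current set $A$ inside $B$ and carries a weight $z$. If the current set satisfies $\#A\le n/2$, then the move is as follows.
\begin{itemize}
\item[(M1)] If $B=\{x,y\}$ with $x\in A$ and $y\notin A$, then pass to $A$, $A\setminus\{x\}$ or $A\cup\{y\}$ with probabilities $1/8$, $3/8$ and $4/8$. The weight is $z=8/9$.
\item[(M2)] If $\#B\ge3$, then pass to $A\cup B$. The weight is $z=2^{\#(B\setminus A)}$.
\end{itemize}
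If $\#A>n/2$, then we apply the same rules to $X\setminus A$. Let $A'$ be the set reached after all moves and let $Z$ be the product of their weights.

\begin{lemma}\label{l:layer}
Let $\rho$ be independent of the layer. Let $P$ and $P'$ be the expected purities before and after the layer. Then $P'(A)\le\E[Z\,P(A')]$.
\end{lemma}
\begin{proof}
The unitary of the layer is the product of the commuting factors $\exp(-is_{e}\theta(e)\si_{x}\si_{y})$. Those with $e\notin\partial A$ do not affect $P'(A)$. Let $G$ be the product of the others. Label the joint eigenvectors of the $\si_{x}$ in the two copies by $u,v\in\{\pm1\}^{X}$. Then $(G\otimes G)^{*}\Phi_{A}(G\otimes G)$ is $\Phi_{A}$ times the diagonal operator with entries
$$\prod_{e=\{x,y\}\ \mathrm{listed}}\exp\big(-is_{e}\theta(e)(u_{x}-v_{x})(u_{y}-v_{y})\big).$$
Let $N_{x}=(I-\si_{x}\otimes\si_{x})/2$ be the projection onto $u_{x}\ne v_{x}$. Since $\cos4\theta(e)=1-2p(e)$, the average of the diagonal operator over the signs is
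$$\prod_{e\ \mathrm{listed}}\big(I-2p(e)N_{x}N_{y}\big)=\E\prod_{e\ \mathrm{open}}(I-2N_{x}N_{y}),$$
where the expectation is over the open edges only. The factor $I-2N_{x}N_{y}$ is the one that belongs to the angle $\pi/4$. Hence, $P'(A)$ is unchanged if we replace the layer by the gates $\exp(-i\pi\si_{x}\si_{y}/4)$ on the open edges.

Now condition on the open edges. The gates of different clusters act on disjoint qubits and are independent, so we can remove the clusters one at a time. It suffices to prove the inequality for one cluster $B$ and one move. If $B=\{x,y\}$ with $x\in A$ and $y\notin A$, then $\E N_{x}=(2I-\Phi_{x})/3$ gives
$$P'(A)=\tfrac19P(A)+\tfrac49P(A\setminus\{x\})+\tfrac49P(A\cup\{y\})-\tfrac29P(A\triangle B).$$
By \eqref{e:lip}, $2P(A\triangle B)$ is at least $P(A\setminus\{x\})$ and also at least $P(A\cup\{y\})$. These two estimates give (M1) and its version for the complement. If $\#B\ge3$, then \eqref{e:lip} gives
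$$P'(A)\le2^{\#(B\setminus A)}P'(A\cup B)=2^{\#(B\setminus A)}P(A\cup B),$$
and in the same way $P'(A)\le2^{\#(B\cap A)}P(A\setminus B)$.
\end{proof}

We reveal the open edges step by step. Going through the list, we \emph{test} an edge if it meets no cluster found earlier in this layer. The state of such an edge has not yet been revealed. If it is open, then we explore its cluster and make the move.

\begin{lemma}\label{l:move}
Let $1/2\le r\le1$, $\mu=2r-1$ and $\kappa=\mu/2000$. Condition on the past and on the event that the tested edge is open. Let $B$ be its cluster, and let $s$ and $s'$ be the sizes of the set before and after the move. Then
$$\E\big[z\,F_{r}(s')\,e^{\kappa\#B}\big]\le(1-\kappa)F_{r}(s).$$
\end{lemma}
\begin{proof}
Let $k=\#B-2$ and $y=1+16\eps$. Explore $B$ one vertex at a time. If a step finds $\xi$ new vertices, then Lemma~\ref{l:p}~(b) gives
$$\E(16y)^{\xi}\le e^{\eps(16y-1)}\le y.$$
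So $16^{f}y^{g}$ is a supermartingale, where $f$ counts the new vertices found so far and $g$ the vertices that wait to be explored. Therefore, $\E16^{k}\le y^{2}\le1+33\eps$, and
\begin{align}\label{e:tail}
\E[4^{k+1};\,k\ge1]\le\tfrac{16}{15}\,\E[16^{k}-1]\le\tfrac1{100}.
\end{align}

Since $F_{r}(s)=F_{r}(n-s)$, we may assume $s\le n/2$. For $1/2\le u\le2$ let $m(u)=\E[z\,u^{s'-s}]$. If $k=0$, then the mean of $z\,u^{s'-s}$ is
$$q(u)=\frac19+\frac1{3u}+\frac{4u}9=1-\frac{(2u-1)(3-2u)}{9u}.$$
We have $q(r)\le1-\mu/9$, $q(1)=8/9$ and $q(1/r)\le7/6$. If $k\ge1$, then $z\,u^{s'-s}=(2u)^{l}$ with $l=\#(B\setminus A)\le k+1$. This is at most $4^{k+1}$, and for $u=r$ it is at most $1+\mu4^{k+1}$ by convexity in $\mu$. With \eqref{e:tail} we get
$$m(r)\le1-\frac{\mu}{10},\qquad m(1)\le\frac9{10},\qquad m(1/r)\le\frac65.$$
As $r^{n-s}\le r^{n/2}$, we have
$$\tfrac{27}{10}r^{n/2}+\tfrac65r^{n-s}\le\tfrac{39}{40}\big(3r^{n/2}+r^{n-s}\big).$$
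Hence, $Q=zF_{r}(s')/F_{r}(s)$ satisfies $\E Q\le1-\mu/40$.

Finally, $F_{r}$ changes by a factor of at most $2$ in a unit step, so $Q\le4^{k+1}$. Since $e^{\kappa\#B}-1\le\kappa e^{k+2}$, we conclude
$$\E[Qe^{\kappa\#B}]\le1-\frac{\mu}{40}+4e^{2}\kappa\,\E16^{k}\le1-50\kappa+30\kappa\le1-\kappa.\qedhere$$
\end{proof}

The isoperimetric inequality enters in the next lemma. The difficulty is that the set can use edges of one level to evade the edges of another level just before these are run. Lemma~\ref{l:p}~(b), which is the intrinsic condition, shows that such an evasion costs more than it saves.

\begin{lemma}\label{l:period}
Let $c_{0}=\eps/12000$ and $1/2\le r\le1$. Let $P$ and $P'$ be the expected purities before and after a period that is independent of $\rho$. If $P(A)\le MF_{r}(\#A)$ for all $A$, then, for all $W$,
$$P'(W)\le M\,e^{-c_{0}(2r-1)\nu(W)}F_{r}(\#W).$$
\end{lemma}
\begin{proof}
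Start with the set $W$ and run the above process through all layers of the period, from the last to the first. At any moment, let $A$ be the current set and $Z$ the product of the weights so far. Let $V$ be the sum of the sizes of the clusters so far, and let $\Lambda$ be the sum of $p(e)$ over the tests so far. By Lemma~\ref{l:move}, a test of $e$ multiplies
$$Z\,F_{r}(\#A)\,e^{\kappa(V+\Lambda)}$$
in conditional expectation by at most $e^{\kappa p(e)}(1-\kappa p(e))\le1$. So this quantity is a supermartingale. We claim that at the end, for every outcome,
\begin{align}\label{e:path}
V+\Lambda\ge\eps\,\nu(W)/6.
\end{align}
Given the claim, repeated use of Lemma~\ref{l:layer} yields
$$P'(W)\le M\,\E[ZF_{r}(\#A)]\le Me^{-\kappa\eps\nu(W)/6}F_{r}(\#W),$$
which is the statement.

To prove \eqref{e:path}, we may assume $V<\nu(W)/2$. Then $\nu(A)\ge\nu(W)/2$ throughout. Let $A_{i}$ be the current set when we begin to process round $i$. Let $V_{x}$ be the number of clusters that contain $x$, so that $\sum_{x}V_{x}=V$. Let $l(e)$ be the number of layers in which $e$ is listed.

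Fix an edge $e=\{x,y\}$ of level $j$. Split the rounds into $2^{j}$ blocks of $2^{J-j}$ consecutive rounds. Each block contains exactly one layer of level $j$. In all but at most $V_{x}+V_{y}$ blocks, neither $x$ nor $y$ enters or leaves the current set. In such a block, either $e$ is listed and lies in $\partial A_{i}$ for all rounds $i$ of the block, or it lies in none of these boundaries. Thus,
$$l(e)\ge2^{j-J}\,\#\{i\mid e\in\partial A_{i}\}-V_{x}-V_{y}.$$
Multiply by $p(e)$ and sum over $e$. By Lemma~\ref{l:p}~(b) and (c),
$$\sum_{e}p(e)l(e)\ge2^{-J}\sum_{i=1}^{2^{J}}\sum_{e\in\partial A_{i}}2^{j(e)}p(e)-\eps V\ge\frac{\eps\,\nu(W)}{6}-\eps V.$$
A listed edge that is not tested meets a cluster of the same layer. So (b) also gives $\Lambda\ge\sum_{e}p(e)l(e)-\eps V$. As $2\eps\le1$, we obtain \eqref{e:path}.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:speed}]
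Mix $\rho$ with a small multiple of the maximally mixed state. This preserves the condition on $\E\rho_{X}$. Integrate Lemma~\ref{l:current}, use $\sqrt8/\log2<5$, and remove the perturbation by continuity of the entropy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:protocol}]
Let $M=\max_{A}\E\tr\rho_{AR}^{2}$ and let $P_{m}$ be the expected purity after $m$ periods. Define $r_{m}\in(1/2,1)$ by
$$r_{1}=e^{-c_{0}},\qquad\log(2r_{m+1})=(1-c_{0}^{2}/3)\log(2r_{m}).$$
We show by induction that $P_{m}(W)\le MF_{r_{m}}(\#W)$ for all $W$. Since $F_{1}$ is constant, Lemma~\ref{l:period} with $r=1$ gives $P_{1}(W)\le Me^{-c_{0}\nu(W)}\le MF_{r_{1}}(\#W)$.

For the induction step let $s=\nu(W)$, so that $F_{r}(\#W)=F_{r}(s)$. If $s=0$, then the purity is constant in time and $F_{r}(0)\ge1$. Let $s\ge1$ and $u=n/2-s$. For $1/2\le r\le r_{1}$ we have
$$\frac{\partial\log F_{r}(s)}{\partial\log r}=s+\frac{3ur^{u}+2ur^{2u}}{1+3r^{u}+r^{2u}}\le s+\frac{2}{c_{0}}\le\frac{3s}{c_{0}},$$
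where we used $te^{-c_{0}t}\le1/(ec_{0})$ for $t\ge0$. Consequently,
$$\log F_{r_{m}}(s)-\log F_{r_{m+1}}(s)\le c_{0}s\log(2r_{m})\le c_{0}(2r_{m}-1)s.$$
Now Lemma~\ref{l:period} gives $P_{m+1}(W)\le MF_{r_{m+1}}(s)$.

We have $\log(2r_{m})\le\lm$ for some $m\le C\log(1/\lm)$. Since $F_{r}$ increases with $r$ and each period lasts at most $CK(d)/\al_{d}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and Theorem~\ref{t:page}]
Consider a protocol of duration $T$ that satisfies \eqref{e:def}. Let $W$ attain $\al$ and let $\rho$ be a uniformly random state of the standard product basis. Then $S_{W}(\rho)=0$. Applying Theorem~\ref{t:speed} to each realization of the protocol gives $\#W/2\le5T\al\,\#W$. This is the lower bound.

For the upper bounds, apply Theorem~\ref{t:protocol} without reference system to the length from Lemma~\ref{l:common}. The duration is at most $C(\log n)^{2}\log(1/\lm)/\al$. The entropy of a state is at least minus the binary logarithm of its purity, so Jensen's inequality gives
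$$\E\,S_{W}(U\rho U^{*})\ge-\log_{2}F_{r}(\#W).$$
Take $r=0.51$ and $1\le s\le n/2$. Then $F_{r}(s)\le5r^{s}$, and $F_{r}(s)\le1.3\,r^{s}$ if $s\le4$, because $n\ge16$. As $2^{-1/2}/r>1.38$ and $1.38^{5}>5$, we get $F_{r}(s)\le2^{-s/2}$. This proves Theorem~\ref{t:main}.

For Theorem~\ref{t:page} take $\lm=\eta/(2n)$, so that $F_{r}\le e^{\lm n}F_{1/2}\le(1+\eta)F_{1/2}$. The last statement follows from $F_{1/2}(s)\le5\cdot2^{-s}$ for $s\le n/2$.
\end{proof}

\section{Reference systems}\label{reference}

Suitable choices of the reference system give two further results. The first is a lower bound for routing. We do not prove a matching upper bound for this task.

\begin{cor}\label{c:routing}
Suppose an admissible Hamiltonian implements, in time $T$, a permutation of the qubits that maps $W$ into $X\setminus W$. Then $5T|\partial W|\ge2\#W$. In particular, some permutation needs time at least $2/(5\al)$.
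\end{cor}
\begin{proof}
Let $R$ be a copy of $W$ that is maximally entangled with $W$, and let $X\setminus W$ be maximally mixed. The permutation raises $S_{WR}$ from $0$ to $2\#W$. Apply Theorem~\ref{t:speed}.
\end{proof}

The second result concerns the scrambling of the operator $U$ in the sense of \cite{HQRY}. Let $\Omega$ be the standard maximally entangled vector of $X$ and a copy $X'$. For $A\subseteq X'$ and $B\subseteq X$, the mutual information between the inputs $A$ and the outputs $B$ is $I_{U}(A,B)=\#A+\#B-S_{AB}$, evaluated in the state $(U\otimes I)\Omega$.

\begin{cor}
There is a protocol of duration at most $C(\log n)^{3}/\al$ such that $\E\,I_{U}(A,B)\le6$ whenever $\#A,\#B\le n/2$.
\end{cor}
\begin{proof}
Let $U_{1},U_{2}$ be independent copies of the unitary used for Theorem~\ref{t:page} with $\eta=1/2$, and let $U=U_{2}U_{1}^{\mathsf T}$. The transpose $U_{1}^{\mathsf T}$ is generated by the transposed Hamiltonian run in reverse order, which is admissible. We have $(U\otimes I)\Omega=(U_{2}\otimes U_{1})\Omega$. Apply Theorem~\ref{t:protocol} first on $X'$, with an arbitrary subset of $X$ as reference, and then on $X$, with reference $A$. This bounds the expected purity of $A\cup B$ by $F_{r}(\#A)F_{r}(\#B)\le2^{6-\#A-\#B}$.
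\end{proof}

\section{Examples}\label{examples}

\subsection{Graphs with large degrees}
Let $b\equiv1$, let $\Delta$ be the largest degree and let $h=\min_{0<\#W\le n/2}\#\partial W/\#W$ be the classical isoperimetric constant. The constant length $d=\Delta^{-1/2}$ is intrinsic and has $K(d)=1$. So Theorem~\ref{t:protocol} with $r=0.51$ gives an upper bound without logarithms,
\begin{align}\label{e:unweighted}
\frac{1}{10h}\le\frac{1}{10\,\al}\le T_{*}\le\frac{C\sqrt\Delta}{h}.
\end{align}
For bounded degrees, $T_{*}$ is therefore of order $1/h$.

For the complete bipartite graph with parts of sizes $k\le n/2$ and $n-k$, the spectral gap of the Laplacian is $k$, so $h\ge k/2$. On the other hand, \eqref{e:cover} gives $|\partial W|\le k\sqrt n$ for all $W$, so $\al\le3k/\sqrt n$. By \eqref{e:unweighted},
$$\frac{c\sqrt n}{k}\le T_{*}\le\frac{C\sqrt n}{k}.$$
In particular, the scrambling time of the star has the exact order $\sqrt n$. For the complete graph we have $h\ge n/2$ and $\al\le\sqrt n$, so its scrambling time has the exact order $1/\sqrt n$.

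The bottlenecks of \cite{DY} consist of two sets of sizes $N_{L}\ge N_{R}$ that are joined only through $N_{C}$ further vertices. By \eqref{e:cover} and Theorem~\ref{t:speed}, the average entropy of the first set changes by at most $5N_{C}\sqrt{N_{L}}\,T$. By Corollary~\ref{c:routing}, moving all qubits out of the second set takes time at least $2\sqrt{N_{R}}/(5N_{C})$. The corresponding routing bound in \cite{DY} is of order $N_{R}^{1-\delta}/(\sqrt{N_{L}}N_{C})$. Both of our estimates are free of the loss $\delta$ and of the regularity condition on the time dependence.

\subsection{Power-law interactions}
Let $X=\{1,\dots,L\}^{D}$ with $L$ even, and let every pair be coupled with strength $|x-y|^{-\gamma}$, where $\gamma\ge0$. Thus $b(\{x,y\})=|x-y|^{-2\gamma}$. In this subsection constants may depend on $D$ and $\gamma$.

The length that equals $(2D)^{-1/2}$ on nearest neighbors and vanishes elsewhere is intrinsic and gives $\al\ge c/L$. The length $d(e)=(\min b/n)^{1/2}/b(e)$ is also intrinsic and gives $\al\ge cL^{D/2-\gamma}$. Conversely, let $W=\{x\mid x_{1}\le L/2\}$. If $x\in W$ has distance $k$ from $X\setminus W$, then
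$$\sum_{y\notin W}|x-y|^{-2\gamma}\le C\sum_{l=k}^{L}l^{D-1-2\gamma}\le C\big(k^{D-2\gamma}+L^{D-2\gamma}\big)\log L.$$
By \eqref{e:cover} with $Y=W$ we get $\al\le C(\log L)^{3/2}(L^{-1}+L^{D/2-\gamma})$. Hence, Theorem~\ref{t:main} shows that, up to powers of $\log L$, the scrambling time is
$$L^{\min\{1,\ \gamma-D/2\}}$$
in every dimension and for every exponent.

\begin{thebibliography}{HQRY}

\bibitem[ARV]{ARV} S. Arora, S. Rao, U. Vazirani, Expander flows, geometric embeddings and graph partitioning, J. ACM 56 (2009), Art. 5.

\bibitem[BCGS]{BCGS} A. Bapat, A. M. Childs, A. V. Gorshkov, E. Schoute, Advantages and limitations of quantum routing, PRX Quantum 4 (2023), 010313.

\bibitem[BKW]{BKW} F. Bauer, M. Keller, R. K. Wojciechowski, Cheeger inequalities for unbounded graph Laplacians, J. Eur. Math. Soc. 17 (2015), 259--271.

\bibitem[BB+]{BB} R. Belyansky, P. Bienias, Y. A. Kharkov, A. V. Gorshkov, B. Swingle, Minimal model for fast scrambling, Phys. Rev. Lett. 125 (2020), 130601.

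\bibitem[BGL]{BGL} G. Bentsen, Y. Gu, A. Lucas, Fast scrambling on sparse graphs, Proc. Natl. Acad. Sci. USA 116 (2019), 6689--6694.

\bibitem[Br]{Br} S. Bravyi, Upper bounds on entangling rates of bipartite Hamiltonians, Phys. Rev. A 76 (2007), 052319.

\bibitem[BF]{BF} W. Brown, O. Fawzi, Scrambling speed of random quantum circuits, arXiv:1210.6644.

\bibitem[DY+]{DY} D. Devulapalli, C. Yin, A. Y. Guo, E. Schoute, A. M. Childs, A. V. Gorshkov, A. Lucas, Quantum routing and entanglement dynamics through bottlenecks, PRX Quantum 7 (2026), 010310.

\bibitem[DF]{DF} F. Dupuis, O. Fawzi, Entropy accumulation with improved second-order term, IEEE Trans. Inform. Theory 65 (2019), 7596--7612.

\bibitem[EZ+]{EZ} Z. Eldredge, L. Zhou, A. Bapat, J. R. Garrison, A. Deshpande, F. T. Chong, A. V. Gorshkov, Entanglement bounds on the performance of quantum computing architectures, Phys. Rev. Research 2 (2020), 033316.

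\bibitem[FLW]{FLW} R. L. Frank, D. Lenz, D. Wingert, Intrinsic metrics for non-local symmetric Dirichlet forms and applications to spectral theory, J. Funct. Anal. 266 (2014), 4765--4808.

\bibitem[GP+]{GP} L. P. Garc\'ia-Pintos, S. Nicholson, J. R. Green, A. del Campo, A. V. Gorshkov, Unifying quantum and classical speed limits on observables, Phys. Rev. X 12 (2022), 011038.

\bibitem[HK+]{HK} A. W. Harrow, L. Kong, Z.-W. Liu, S. Mehraban, P. W. Shor, Separation of out-of-time-ordered correlation and entanglement, PRX Quantum 2 (2021), 020339.

\bibitem[HM]{HM} A. W. Harrow, S. Mehraban, Approximate unitary $t$-designs by short random quantum circuits using nearest-neighbor and long-range gates, Comm. Math. Phys. 401 (2023), 1531--1626.

\bibitem[HP]{HP} P. Hayden, J. Preskill, Black holes as mirrors: quantum information in random subsystems, J. High Energy Phys. 09 (2007), 120.

\bibitem[HQRY]{HQRY} P. Hosur, X.-L. Qi, D. A. Roberts, B. Yoshida, Chaos in quantum channels, J. High Energy Phys. 02 (2016), 004.

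\bibitem[LS+]{LS} N. Lashkari, D. Stanford, M. Hastings, T. Osborne, P. Hayden, Towards the fast scrambling conjecture, J. High Energy Phys. 04 (2013), 022.

\bibitem[NVH]{NVH} A. Nahum, S. Vijay, J. Haah, Operator spreading in random unitary circuits, Phys. Rev. X 8 (2018), 021014.

\bibitem[NRS]{NRS} A. Naor, Y. Rabani, A. Sinclair, Quasisymmetric embeddings, the observable diameter, and expansion properties of graphs, J. Funct. Anal. 227 (2005), 273--303.

\bibitem[NS]{NS} M. Nussbaum, A. Szko{\l}a, The Chernoff lower bound for symmetric quantum hypothesis testing, Ann. Statist. 37 (2009), 1040--1057.

\bibitem[Pa]{Pa} D. N. Page, Average entropy of a subsystem, Phys. Rev. Lett. 71 (1993), 1291--1294.

\bibitem[SS]{SS} Y. Sekino, L. Susskind, Fast scramblers, J. High Energy Phys. 10 (2008), 065.

\bibitem[SV]{SV} L. Shou, A. Vikram, Depth-3 volume-law entanglement in many-body dynamics on graphs, arXiv:2612.00128.

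\bibitem[VMV]{VMV} K. Van Acoleyen, M. Mari\"en, F. Verstraete, Entanglement rates and area laws, Phys. Rev. Lett. 111 (2013), 170501.

\bibitem[Yi]{Yi} C. Yin, Fast quantum computation with all-to-all Hamiltonians, arXiv:2509.25345.

\end{thebibliography}
\end{document}
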